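\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lak}{\mathfrak{k}}
\newcommand{\las}{\mathfrak{s}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{A Direct Proof of Routh Reduction by Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Langerock, Mestdag and Vankerschaver on Routh reduction by stages. It uses no symplectic reduction and does not need the Lagrangian to be hyperregular. It rests on two facts: (i)~along a level set of the momentum map, the Routhian agrees to first order with the shifted Lagrangian; (ii)~the part of the momentum that the two stages leave free can be adjusted by a constant group element. We also show that one properness assertion in the original statement requires a closedness condition, and that the correspondence between solutions holds even when this condition fails.
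\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Routh reduction removes the symmetry variables from a Lagrangian system at a fixed value of the momentum, and returns a Lagrangian system with a magnetic force. When the symmetry group $G$ has a normal subgroup $K$, there are two ways to proceed. One can reduce by $G$ at once, or one can reduce by $K$ and then by the symmetry that remains. Langerock, Mestdag and Vankerschaver~\cite{LMV} showed that the second procedure can be carried out within their class of magnetic Lagrangian systems, and that the two procedures lead to the same motions.

Their proof goes through symplectic geometry, following~\cite{LCV}. It extends cotangent bundle reduction to fibred products, transports the result by the Legendre transform, and matches each stage with the corresponding stage of symplectic reduction by stages~\cite{MMOPR}. That theorem is then invoked, together with the proof of its `stages hypothesis' by Mykytyuk and Stepin~\cite{MS}. Later work describes the resulting transformation for semidirect products~\cite{LGC} and places it in a general class of transformations~\cite{GLC}, again by (pre)symplectic methods. We know of no other proof of the general theorem.

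In this paper we compare solutions instead of reduced phase spaces. The solutions of each reduced system are the projections of certain solutions of the original one. For direct reduction, these are the solutions with momentum $\mu$. For reduction in two stages, they are the solutions whose momentum agrees with $\mu$ on a subalgebra $\las$. A solution of the second kind becomes one of the first kind after translation by a constant group element, and this translation does not change its projection. Every step is proved below, from elementary facts on principal bundles.

Several ingredients are known. Variational treatments of a single Routh reduction are given in~\cite{MRS,LC}, and reconstruction for general Lagrangians in~\cite{CM}. The momentum constraint is viewed as a critical point condition in~\cite{LC,GU}, and the first half of our Theorem~\ref{thm:routh} is close to the argument of Langerock and Castrill\'on L\'opez~\cite{LC}. Lemma~\ref{lem:orbit} is an explicit form of the stages hypothesis~\cite{MS,Myk}; in the orbit method this fact is usually attributed to Pukanszky (see~\cite{Puk}). The definitions, and the formula for the potential of the first reduced system, are taken from~\cite{LMV}. Our contribution is the direct route from these ideas to the full theorem.

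One assertion of the original theorem has to be corrected. The residual group is said there to act properly on $Q/K$. This is true precisely when a certain subgroup $KG_\nu$ is closed, and Section~\ref{sec:mautner} gives an example where it is not. Without properness, the base manifold of the second reduction in~\cite{LMV} is not available. Our Theorem~\ref{thm:stages} gives the original statement whenever the action is proper, and it gives the correspondence between solutions in all cases.

Sections~\ref{sec:prelim}--\ref{sec:sym} fix the setting. Routh reduction for magnetic systems is proved in Section~\ref{sec:routh}, and reduction by stages in Sections~\ref{sec:orbit} and~\ref{sec:main}. Section~\ref{sec:sympl} recovers the symplectic statements of~\cite{LMV} as complements. We close with two examples.

\section{Preliminaries on group actions}\label{sec:prelim}

Manifolds are Hausdorff and second countable, maps are smooth, and curves are defined on intervals. Groups act on the right. We write $\Psi_g(p)=pg$ for an action on $P$, $wg$ for its lift to $TP$, and $\xi_P$ for the fundamental vector field of $\xi\in\lag$. The transpose of $\Ad_g$ is $\Ad_g^*$. A principal connection $\A$ satisfies $\A(\xi_P)=\xi$ and $\Psi_g^*\A=\Ad_{g^{-1}}\A$. A 1-form is also regarded as a function on the tangent bundle.

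We use the following standard facts about a free and proper action of $G$ on $P$.
\begin{enumerate}\itemsep=0pt
\item If $S\subset G$ is a closed subgroup and $N$ is closed and normal in $S$, then $S/N$ acts freely and properly on $P/N$, with quotient $P/S$.
\item Every curve in $P/G$ lifts to $P$. For every curve $\eta(t)$ in $\lag$, the equation $\dot g g^{-1}=\eta$ has a solution in $G$ on the whole interval.
\end{enumerate}

\section{Magnetic Lagrangian systems}\label{sec:mag}

It is convenient to treat the fibration in the definition of~\cite{LMV} as an additional property.

\begin{definition}\mbox{}
\begin{enumerate}\itemsep=0pt
\item A \emph{magnetic Lagrangian system} $(P,L,\B)$ consists of a manifold $P$, a function $L$ on $TP$ and a closed 2-form $\B$ on $P$. The fibre derivative of $L$ is denoted by $\F L$.
\item The system is \emph{fibred} over a bundle $\e:P\to Q$ if $L(w+u)=L(w)$ for all $u\in\ker T\e$. Then $L$ is a function on $T_PQ=TQ\times_QP$, and we also write $(P\to Q,L,\B)$.
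\item A curve $p(t)$, with coordinates $z^a(t)$, is a \emph{solution} if its Euler--Lagrange covector
\[
\E_{L,\B}[p]=\left(\frac{d}{dt}\frac{\partial L}{\partial\dot z^a}-\frac{\partial L}{\partial z^a}\right)dz^a+i_{\dot p}\B
\]
vanishes. As usual, this covector is independent of the coordinates.
\end{enumerate}
\end{definition}

The fibred systems and their solutions are exactly those of~\cite{LMV}. An ordinary Lagrangian system $(Q,L)$ is the case $P=Q$, $\B=0$.

\begin{lemma}\label{lem:el}
Let $p(t)$ be any curve in $P$.
\begin{enumerate}\itemsep=0pt
\item For a $1$-form $\alpha$ on $P$, $\E_{L-\alpha,\B+d\alpha}[p]=\E_{L,\B}[p]$.
\item If $dL=dL'$ at every point $\dot p(t)$, then $\E_{L,\B}[p]=\E_{L',\B}[p]$.
\item For a submersion $\pi:P\to\tilde P$ and a system $(\tilde P,\tilde L,\tilde\B)$, $\E_{\tilde L\circ T\pi,\pi^*\tilde\B}[p]=\pi^*\E_{\tilde L,\tilde\B}[\pi\circ p]$.
\item For a vector field $X$ on $P$ with complete lift $X^c$,
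\[
\langle\E_{L,\B}[p],X\rangle=\frac{d}{dt}\langle\F L(\dot p),X\rangle-(X^cL)(\dot p)-\B(X,\dot p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1.~The Euler--Lagrange covector of $\alpha=\alpha_a\dot z^a$ is $(\partial_b\alpha_a-\partial_a\alpha_b)\dot z^b\,dz^a=i_{\dot p}d\alpha$. 2.~The covector is computed from the first derivatives of $L$ along $\dot p$. 3.~Use coordinates in which $\pi$ is a projection. 4.~This is the product rule.
\end{proof}

\section{Magnetic Lagrangian systems with symmetry}\label{sec:sym}

\begin{definition}
Let $G$ act freely and properly on $P$.
\begin{enumerate}\itemsep=0pt
\item The system $(P,L,\B)$ is \emph{$G$-invariant} if $L$ and $\B$ are invariant.
\item A \emph{$\B\lag$-potential} is a map $\delta:P\to\lag^*$ whose components $\delta_\xi=\langle\delta,\xi\rangle$ satisfy $d\delta_\xi=i_{\xi_P}\B$, and whose cocycle $c(g)=\delta(pg)-\Ad_g^*\delta(p)$ does not depend on $p$. When $\B=0$ in the original system, we take $\delta=0$.
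\item The \emph{momentum map} $J:TP\to\lag^*$ is given by $\langle J(w),\xi\rangle=\langle\F L(w),\xi_P(p)\rangle-\delta_\xi(p)$ for $w\in T_pP$.
\item The system is \emph{$G$-regular} if $\xi\mapsto J(w+\xi_P(p))$ is a diffeomorphism $\lag\to\lag^*$ for every $w\in T_pP$.
\end{enumerate}
\end{definition}

The condition on $c$ is automatic for connected $P$, and $c(g)$ is the element written $\sigma_\delta(g^{-1})$ in~\cite{LMV}. For a $G$-regular system, every $\mu\in\lag^*$ is a regular value of $J$.

The \emph{affine action} of $G$ on $\lag^*$ is $\mu\cdot g=\Ad^*_g\mu-c(g)$. We write $\mu\cdot\xi$ for its derivative in the direction $\xi\in\lag$, and $G_\mu$ for the isotropy group of $\mu$. Thus $\lag_\mu=\{\xi:\mu\cdot\xi=0\}$. For an invariant system, the definitions give
\begin{equation}\label{eq:equiv}
\mu\cdot g+\delta(pg)=\Ad^*_g(\mu+\delta(p)),\qquad J(wg)=J(w)\cdot g.
\end{equation}
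By Lemma~\ref{lem:el}(4), $\langle\E_{L,\B}[p],\xi_P\rangle=\frac{d}{dt}\langle J(\dot p),\xi\rangle$. Hence $J$ is constant along solutions.

\section{Routh reduction for magnetic Lagrangian systems}\label{sec:routh}

Let $(P,L,\B)$ be $G$-invariant and $G$-regular, with potential $\delta$. Choose $\mu\in\lag^*$ and a principal connection $\A$ on $P\to P/G$. Let $\pi:P\to P/G_\mu$ be the projection, and put
\[
\alpha=\langle\mu+\delta,\A\rangle,\qquad R=L-\alpha,\qquad\hat\B=\B+d\alpha.
\]
We construct the reduced system in three steps.

\medskip\noindent\textbf{Step 1: the magnetic term.}
By~\eqref{eq:equiv}, $\Psi_g^*\alpha=\langle\mu\cdot g^{-1}+\delta,\A\rangle$. So $\alpha$, $R$ and $\hat\B$ are $G_\mu$-invariant. Since $d(\alpha(\xi_P))=d\delta_\xi=i_{\xi_P}\B$, Cartan's formula gives
\begin{equation}\label{eq:B}
i_{\xi_P}\hat\B=\mathcal L_{\xi_P}\alpha=-\langle\mu\cdot\xi,\A\rangle\qquad(\xi\in\lag).
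\end{equation}
This vanishes for $\xi\in\lag_\mu$. Therefore $\hat\B=\pi^*\tilde\B$ for a closed 2-form $\tilde\B$ on $P/G_\mu$.

\medskip\noindent\textbf{Step 2: the Routhian.}
Call $\{w+\xi_P(p):\xi\in\lag\}$ the \emph{class} of $w\in T_pP$. The action of $G$ permutes the classes. Since
\[
\frac{d}{du}\Big|_{u=0}R(w+u\xi_P)=\langle J(w)-\mu,\xi\rangle,
\]
the critical points of $R$ on a class are its points of momentum $\mu$. By $G$-regularity, the class of $w$ contains exactly one such point $r(w)$, and $r$ is smooth by the implicit function theorem. It commutes with $G_\mu$ by~\eqref{eq:equiv}.

The function $\hat L=R\circ r$ is thus $G_\mu$-invariant and constant on classes. In particular it is constant on the fibres of $T\pi$, so that $\hat L=\tilde L\circ T\pi$. The function $\tilde L$ on $T(P/G_\mu)$ is the \emph{Routhian}.

If $J(w)=\mu$ and $X\in T_w(TP)$, then $Tr(X)-X$ is tangent to the class of $w$, and is therefore annihilated by $dR$. This proves the key identity
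\begin{equation}\label{eq:key}
d\hat L=dR\qquad\text{at every point of }J^{-1}(\mu).
\end{equation}
Like $\hat L$, the maps $\F\hat L$ and $\xi_P^c\hat L$ are constant on classes, because fibre translations and the action of $G$ permute the classes. Evaluating them at $r(w)$, we get, on all of $TP$,
\begin{equation}\label{eq:env}
\F\hat L=\F R\circ r,\qquad\xi_P^c\hat L=(\xi_P^cR)\circ r.
\end{equation}

\medskip\noindent\textbf{Step 3: the fibration.}
By the \emph{fibred case} we mean the following situation: the system is fibred over $\e:P\to Q$, the group $G$ acts freely and properly on $Q$, the map $\e$ is equivariant, and $\A=\e^*\A^Q$ for a connection $\A^Q$ on $Q$. Then $P/G_\mu\to Q/G$ is a fibre bundle, since over the domain of a local section $\sigma$ of $Q\to Q/G$ it is $\sigma^*P\times G/G_\mu$.

Adding a vector of $\ker T\e$ changes neither $R$ nor $J$, so it does not change $\hat L$. These vectors and the $\xi_P$ span the vertical spaces of $P\to Q/G$. Hence the reduced system is fibred over $P/G_\mu\to Q/G$. As a function on $T_{P/G_\mu}(Q/G)$, $\tilde L$ is the quotient of $R|_{J^{-1}(\mu)}$. So $\tilde L$ and $\tilde\B$ are the reduced data of~\cite{LMV}.

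\begin{theorem}[Routh reduction]\label{thm:routh}
The solutions of $(P/G_\mu,\tilde L,\tilde\B)$ are exactly the projections of the solutions of $(P,L,\B)$ with momentum $\mu$.
\end{theorem}

\begin{proof}
Let $p(t)$ be any curve with $J(\dot p)=\mu$. By~\eqref{eq:key} and the first three parts of Lemma~\ref{lem:el},
\[
\E_{L,\B}[p]=\E_{R,\hat\B}[p]=\E_{\hat L,\hat\B}[p]=\pi^*\E_{\tilde L,\tilde\B}[\pi\circ p].
\]
So $p$ is a solution if and only if $\pi\circ p$ is one. It remains to show that every reduced solution has a lift with momentum $\mu$.

Take any lift $p(t)$, so that $\E_{\hat L,\hat\B}[p]=0$, and write $r(\dot p)=\dot p+\eta_P$ with $\eta(t)\in\lag$. For $\xi\in\lag$ we have $\langle\F\hat L,\xi_P\rangle=0$. Moreover, \eqref{eq:env}, the invariance of $L$ and~\eqref{eq:B} give
\[
(\xi_P^c\hat L)(\dot p)=-(\mathcal L_{\xi_P}\alpha)(\dot p+\eta_P)=-\hat\B(\xi_P,\dot p+\eta_P).
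\]
Lemma~\ref{lem:el}(4) and~\eqref{eq:B} now yield
\[
0=\langle\E_{\hat L,\hat\B}[p],\xi_P\rangle=\hat\B(\xi_P,\eta_P)=\langle\mu\cdot\eta,\xi\rangle.
\]
Hence $\eta(t)\in\lag_\mu$, and we can solve $\dot gg^{-1}=\eta$ in $G_\mu$. The lift $p(t)g(t)$ has velocity $r(\dot p)g$, and therefore momentum $\mu\cdot g=\mu$.
\end{proof}

\section{Routh reduction by stages}\label{sec:stages}

From now on $G$ acts freely and properly on $Q$, and $L$ is an invariant Lagrangian on $TQ$ with momentum map $J$. Let $K$ be a closed normal subgroup of $G$, with Lie algebra $\lak$. The momentum map of $K$ is $J|_\lak$.

\begin{definition}
Fix $\mu\in\lag^*$ and put $\nu=\mu|_\lak$.
\begin{enumerate}\itemsep=0pt
\item $G_\nu$ is the isotropy group of $\nu$ for the action of $G$ on $\lak^*$. We set $K_\nu=K\cap G_\nu$ and $\bar G_\nu=G_\nu/K_\nu$.
\item $\las=\lak+\lag_\nu$, and $\las^\circ\subset\lag^*$ is its annihilator.
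\item $\bar\xi$ is the image of $\xi\in\lag_\nu$ in $\bar\lag_\nu=\lag_\nu/\lak_\nu=\las/\lak$. We identify $\bar\lag_\nu^*$ with the annihilator of $\lak_\nu$ in $\lag_\nu^*$.
\item $H$ is the isotropy group of $\mu|_{\lag_\nu}$ in $G_\nu$. It contains $G_\mu$, and $\tau:Q/G_\mu\to Q/H$ is the projection.
\item $L$ is \emph{regular along} a subspace $\mathfrak v\subset\lag$ if $\xi\mapsto J(v+\xi_Q)|_{\mathfrak v}$ is a diffeomorphism $\mathfrak v\to\mathfrak v^*$ for every $v\in TQ$.
\end{enumerate}
\end{definition}

The $G$-hyperregularity assumed in~\cite{LMV} is regularity along every subspace. (Invertibility is meant there in the smooth sense, since it has to imply $G$-regularity.) The relation $\nu=\mu|_\lak$ is implicit in the statement in~\cite{LMV}, and is used in its proof.

\subsection{The stages hypothesis}\label{sec:orbit}

\begin{lemma}\label{lem:orbit}
For every $\mu'\in\mu+\las^\circ$ there is a $\kappa\in\lak_\nu$ with $\Ad^*_{\exp\kappa}\mu'=\mu$. It can be chosen to depend affinely on $\mu'$.
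\end{lemma}

\begin{proof}
Define the linear map $D:\lak_\nu\to\lag^*$ by $\langle D\kappa,\xi\rangle=\langle\nu,[\kappa,\xi]\rangle$. In the series
\[
\Ad_{\exp\kappa}\xi=\xi+[\kappa,\xi]+\tfrac12[\kappa,[\kappa,\xi]]+\cdots
\]
the second term lies in $\lak$, and the later terms lie in $[\kappa,\lak]\subset\ker\nu$. Since $\mu'|_\lak=\nu$, we obtain $\Ad^*_{\exp\kappa}\mu'=\mu'+D\kappa$. It is therefore enough to show that the image of $D$ is $\las^\circ$.

A vector $\xi\in\lag$ annihilates this image if and only if the functional $\langle\nu,[\,\cdot\,,\xi]\rangle$ on $\lak$ vanishes on $\lak_\nu$. Now $\lak_\nu$ is the kernel of the skew form $\langle\nu,[\,\cdot\,,\cdot\,]\rangle$ on $\lak$. So the condition says that this functional equals $\langle\nu,[\,\cdot\,,\zeta]\rangle$ for some $\zeta\in\lak$. That is, $\xi-\zeta\in\lag_\nu$ for some $\zeta\in\lak$, or $\xi\in\las$.
\end{proof}

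\subsection{The main theorem}\label{sec:main}

\begin{theorem}[Routh reduction by stages]\label{thm:stages}
Suppose that $L$ is regular along $\lag$, $\lak$ and $\las$, and that $K_\nu$ is connected.
\begin{enumerate}\itemsep=0pt
\item Reduce by $G$ at $\mu$, with any connection $\A^0$, to obtain $(Q/G_\mu\to Q/G,L_0,\B_0)$.
\item Reduce by $K$ at $\nu$, with a $G$-equivariant $K$-connection $\A^1$, to obtain $(Q/K_\nu\to Q/K,L_1,\B_1)$.
\item The group $\bar G_\nu$ acts freely on $Q/K_\nu$ and on $Q/K$. The first action is proper. The second is proper if and only if $KG_\nu$ is closed in $G$.
\item Choose $\bar\nu\in\lag_\nu^*$ with $\bar\nu|_{\lak_\nu}=\nu|_{\lak_\nu}$. The system in~$2$ is $\bar G_\nu$-invariant and $\bar G_\nu$-regular, and it has the $\B_1\bar\lag_\nu$-potential
\begin{equation}\label{eq:delta}
\langle\delta_1([q]_{K_\nu}),\bar\xi\rangle=\langle\bar\nu,\xi\rangle-\langle\nu,\A^1(\xi_Q(q))\rangle\qquad(\xi\in\lag_\nu).
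\end{equation}
Its momentum map is denoted by $J_1$.
\item Reduce this system by $\bar G_\nu$ at $\rho\in\bar\lag_\nu^*$, with any connection $\A^2$ on $Q/K_\nu$, to obtain $((Q/K_\nu)/(\bar G_\nu)_\rho,L_2,\B_2)$. If the action on $Q/K$ is proper and $\A^2$ is pulled back from $Q/K$, the result is fibred over $(Q/K)/\bar G_\nu$.
\end{enumerate}
Let $\rho=\mu|_{\lag_\nu}-\bar\nu$. Then $(Q/K_\nu)/(\bar G_\nu)_\rho=Q/H$, and the solutions of the system in~$5$ are exactly the images under $\tau$ of the solutions of the system in~$1$.
\end{theorem}

\begin{proof}
Items 1 and 2, and item 5 once 3 and 4 are known, are instances of Section~\ref{sec:routh}. Let $\pi_1:Q\to Q/K_\nu$, $\alpha_1=\langle\nu,\A^1\rangle$ and $r_1$ be the objects of that section for the reduction by $K$.

\medskip\noindent\textbf{The residual actions.}
The group $G_\nu$ normalizes $K$ and $K_\nu$, so both actions are defined. They are free because $G$ acts freely and $K\cap G_\nu=K_\nu$. The first is proper by Section~\ref{sec:prelim}. If $S=KG_\nu$ is closed, then $\bar G_\nu\cong S/K$ as Lie groups, and the second is proper for the same reason. Conversely, a proper action has closed orbits, and $S$ is the preimage of an orbit under the map $G\to Q/K$, $g\mapsto[qg]_K$.

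\medskip\noindent\textbf{Invariance and the potential.}
The group $G_\nu$ preserves $L$, $\alpha_1$ and the level set $J|_\lak=\nu$, and it permutes the $K$-classes. It therefore commutes with $r_1$, and it preserves
\[
L_1\circ T\pi_1=(L-\alpha_1)\circ r_1\qquad\text{and}\qquad\pi_1^*\B_1=d\alpha_1.
\]
So $L_1$ and $\B_1$ are $\bar G_\nu$-invariant.

Define $\beta:Q\to\lag_\nu^*$ by $\beta_\xi=\langle\bar\nu,\xi\rangle-\alpha_1(\xi_Q)$. This vanishes for $\xi\in\lak_\nu$, so $\beta$ takes its values in $\bar\lag_\nu^*$. Since $\alpha_1$ is $G_\nu$-invariant,
\[
d\beta_\xi=i_{\xi_Q}\pi_1^*\B_1,\qquad\beta(qg)-\Ad_g^*\beta(q)=\bar\nu-\Ad_g^*\bar\nu\qquad(\xi\in\lag_\nu,\ g\in G_\nu).
\]
The first identity shows that $\beta$ is constant on the fibres of $\pi_1$, as these are connected. Hence $\beta$ descends to the potential~\eqref{eq:delta}. The second identity shows that the affine action is $\rho\cdot[g]=\Ad^*_g(\rho+\bar\nu)-\bar\nu$. For $\rho=\mu|_{\lag_\nu}-\bar\nu$, we conclude that $K_\nu\subset H$ and $(\bar G_\nu)_\rho=H/K_\nu$.

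\medskip\noindent\textbf{The momentum map and regularity.}
By~\eqref{eq:env}, for $v\in TQ$ and $\xi\in\lag_\nu$,
\[
\langle J_1(T\pi_1v),\bar\xi\rangle=\langle\F L(r_1v),\xi_Q\rangle-\alpha_1(\xi_Q)-\beta_\xi.
\]
The terms in $\alpha_1$ cancel, and we are left with
\begin{equation}\label{eq:J1}
J_1(T\pi_1v)=J(r_1v)|_{\lag_\nu}-\bar\nu.
\end{equation}
Fix $v$, and put $\Lambda=\{\lambda\in\las^*:\lambda|_\lak=\nu\}$ and $Z=\{\zeta\in\las:J(v+\zeta_Q)|_\lak=\nu\}$. By~\eqref{eq:J1}, the map $\bar\xi\mapsto J_1(T\pi_1(v+\xi_Q))$ is the composite
\[
\las/\lak\longrightarrow Z\longrightarrow\Lambda\longrightarrow\bar\lag_\nu^*.
\]
The first arrow picks the unique point of $Z$ in a coset of $\lak$, and is a diffeomorphism by regularity along $\lak$. The second is $\zeta\mapsto J(v+\zeta_Q)|_\las$, a diffeomorphism by regularity along $\las$. The third is the affine bijection $\lambda\mapsto\lambda|_{\lag_\nu}-\bar\nu$. This proves $\bar G_\nu$-regularity, and completes item~4.

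\medskip\noindent\textbf{Comparison of the solutions.}
By Theorem~\ref{thm:routh}, the solutions of the system in~1 are the curves $[q(t)]_{G_\mu}$, where $q(t)$ solves $(Q,L)$ and has momentum $\mu$.

By the same theorem, applied twice, the solutions of the system in~5 are the curves $[q(t)]_H$, where $q(t)$ solves $(Q,L)$ and satisfies $J(\dot q)|_\lak=\nu$ and $J_1(T\pi_1\dot q)=\rho$. By~\eqref{eq:J1}, these two conditions say that the constant momentum $\mu'$ of $q(t)$ lies in $\mu+\las^\circ$.

This holds when $\mu'=\mu$, so $\tau$ maps solutions to solutions. Conversely, let $\mu'\in\mu+\las^\circ$ and take $\kappa$ as in Lemma~\ref{lem:orbit}. Then $q(t)\exp\kappa$ solves $(Q,L)$ and has momentum $\mu$. It has the same projection to $Q/H$ as $q(t)$, because $\exp\kappa\in K_\nu\subset H$.
\end{proof}

\begin{remark}
The group $KG_\nu$ is closed if $K$ or $G_\nu$ is compact. It is also closed if $K$ is Abelian, since it then equals $G_\nu$.
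\end{remark}

\subsection{The symplectic diffeomorphism}\label{sec:sympl}

Two further results of~\cite{LMV} are that hyperregularity survives reduction, and that the two final systems are symplectically diffeomorphic. Neither was used above, and both now follow quickly.

For a fibred system, regard $L$ and $J$ as functions on $T_PQ$, and $\F L$ as a map into $T^*Q\times_QP$. In coordinates $(q^i,v^i,p^a)$ on $T_PQ$, put
\[
\theta=\frac{\partial L}{\partial v^i}\,dq^i,\qquad\Omega=d\theta+\B,\qquad E=v^i\frac{\partial L}{\partial v^i}-L.
\]
The system is \emph{hyperregular} if $\F L$ is a diffeomorphism and $\B$ is nondegenerate on $\ker T\e$. In that case $\Omega$ is symplectic, as one sees in the coordinates $(q^i,\partial L/\partial v^i,p^a)$.

\begin{proposition}\label{prop:forms}
In the fibred case of Section~\ref{sec:routh}, let $N\subset T_PQ$ be the level set $J=\mu$. The projection $\Pi:N\to T_{P/G_\mu}(Q/G)$ is a surjective submersion whose fibres are the $G_\mu$-orbits, and
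\[
\Pi^*\tilde\Omega=\Omega|_N,\qquad\Pi^*\tilde E=E|_N.
\]
If the original system is hyperregular, so is the reduced system.
\end{proposition}

\begin{proof}
Let $\pi^Q:Q\to Q/G$ be the projection. The map $(v,p)\mapsto(T\pi^Qv,p)$ is a diffeomorphism from $N$ onto $T(Q/G)\times_{Q/G}P$, with inverse induced by $r$. The group $G_\mu$ acts on the second factor only, which proves the first claim. On $N$, equation~\eqref{eq:env} reads
\begin{equation}\label{eq:leg}
(\pi^Q)^*\,\F\tilde L(\Pi(v,p))=\F L(v,p)-\langle\mu+\delta(p),\A^Q\rangle.
\end{equation}
Hence $\Pi^*\tilde\theta=\theta-\alpha$. Together with $\Pi^*\tilde L=L-\alpha$ and $\pi^*\tilde\B=\B+d\alpha$, this gives both identities.

Suppose that the system is hyperregular. For fixed $p$, the right-hand side of~\eqref{eq:leg} maps the fibre of $N$ over $p$ diffeomorphically onto the covectors that annihilate all $\xi_Q$. So $\F\tilde L$ is a diffeomorphism on each fibre, and hence a diffeomorphism.

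The vertical space of $P\to Q/G$ is $\ker T\e\oplus\{\xi_P:\xi\in\lag\}$. Since $\A$ vanishes on $\ker T\e$, the summands are $\hat\B$-orthogonal by~\eqref{eq:B}, and $\hat\B=\B$ is nondegenerate on the first. Again by~\eqref{eq:B}, the kernel of $\hat\B$ on the second is $\{\xi_P:\xi\in\lag_\mu\}=\ker T\pi$. So $\tilde\B$ is nondegenerate on the fibres of $P/G_\mu\to Q/G$.
\end{proof}

\begin{proposition}
In Theorem~\ref{thm:stages}, let $\rho=\mu|_{\lag_\nu}-\bar\nu$, let $KG_\nu$ be closed, and let $\A^2$ be pulled back from $Q/K$. There is a diffeomorphism
\[
F:T_{Q/G_\mu}(Q/G)\to T_{Q/H}\big((Q/K)/\bar G_\nu\big)
\]
that covers $\tau$ and satisfies $F^*\Omega_2=\Omega_0$ and $F^*E_2=E_0$. If $L$ is hyperregular, so are all three reduced systems, and $F$ is symplectic.
\end{proposition}

\begin{proof}
Let $\Pi_0,\Pi_1,\Pi_2$ be the projections of Proposition~\ref{prop:forms} for the three reductions. The map $\Pi_0$ is the quotient of $N_0=J^{-1}(\mu)$ by $G_\mu$. By~\eqref{eq:J1}, $\Pi_2\circ\Pi_1$ is the quotient of $N_2=J^{-1}(\mu+\las^\circ)$ by $H$. The inclusion $N_0\subset N_2$ therefore induces a smooth map $F$ over $\tau$. Both $\Pi_0^*\Omega_0$ and $\Pi_0^*F^*\Omega_2$ equal $\Omega|_{N_0}$, so $F^*\Omega_2=\Omega_0$. The same argument applies to the energies.

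With $\kappa(\mu')$ as in Lemma~\ref{lem:orbit}, the smooth map $v\mapsto v\exp\kappa(J(v))$ sends $N_2$ to $N_0$ and keeps each point in its $H$-orbit. Two points of $N_0$ in the same $H$-orbit lie in the same $G_\mu$-orbit, by the equivariance of $J$. So this map induces a smooth inverse of $F$. The last claim follows from Proposition~\ref{prop:forms}.
\end{proof}

\section{Examples}

\subsection{The Euclidean group}

Let $G=SE(2)$ and $K=\R^2$, as for Elroy's beanie in~\cite{LMV}, and fix a nonzero linear momentum $\nu$. Then $G_\nu=K_\nu=H=K$, so the second stage is trivial. The line $\mu+\las^\circ$ consists of the momenta with linear part $\nu$ and arbitrary angular part. Lemma~\ref{lem:orbit} expresses the familiar fact that a motion with nonzero linear momentum can be given any angular momentum by translating it.

\subsection{A residual action that is not proper}\label{sec:mautner}

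Let $G=\mathbb C^2\rtimes\R^2$, where $a\in\R^2$ acts on $\mathbb C^2$ by $(z_1,z_2)\mapsto(e^{2\pi ia_1}z_1,e^{2\pi ia_2}z_2)$. Put $\ell=\R\,(1,\sqrt2)$. The Mautner group $K=\mathbb C^2\rtimes\ell$ is closed and normal in $G$. Define $\nu$ on $\lak=\mathbb C^2\oplus\ell$ by $\langle\nu,(z,b)\rangle=\mathrm{Re}(z_1+z_2)$. For $(u,a)\in G$,
\[
\langle\nu,\Ad_{(u,a)}(z,b)\rangle=\mathrm{Re}\big(e^{2\pi ia_1}z_1+e^{2\pi ia_2}z_2\big)+2\pi\,\mathrm{Im}(b_1u_1+b_2u_2).
\]
Hence $G_\nu=W\times\mathbb Z^2$, where $W=\{u\in\mathbb C^2:\mathrm{Im}(u_1+\sqrt2\,u_2)=0\}$. Since $\ell\cap\mathbb Z^2=\{0\}$, the group $K_\nu=W$ is connected and $\bar G_\nu=\mathbb Z^2$.

Take $Q=G$, and let $L$ be the kinetic energy of a right-invariant Riemannian metric. It is hyperregular and $G$-hyperregular. The orthogonal complement of the $K$-orbits defines a $G$-equivariant connection $\A^1$. All the hypotheses of the theorem in~\cite[Section~6.2]{LMV} are thus satisfied, for any extension $\mu$ of $\nu$.

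However, $\bar G_\nu$ acts on $Q/K=\R^2/\ell\cong\R$ through translations by the dense subgroup $\mathbb Z+\sqrt2\,\mathbb Z$. This action is not proper, and $(Q/K)/\bar G_\nu$ is not a manifold. Theorem~\ref{thm:stages} still applies: the second stage is the quotient of $(Q/W,L_1,\B_1)$ by the free and proper action of $\mathbb Z^2$ on $Q/W$.

\end{document}
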